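# The minimum size of mixed-level detecting arrays with any fixed number of factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Tang and Yin proved that a $(d,t)$-detecting array with levels $v_1\le\dots\le v_k$ has at least $(d+1)v_{k-t+1}\cdots v_k$ rows, and that for $k=t+1$ this bound is attained exactly when $d<v_1$. We prove the same for every $k>t$, provided $v_{k-t+1}$ exceeds a constant depending only on $k$. We also prove an exact recursion for the minimum size which, for each $k$, holds for all but finitely many parameter sets.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$. An *array of type* $(v_1,\dots,v_k)$ is a finite multiset of rows from $[v_1]\times\dots\times[v_k]$. A *$t$-tuple*, or $t$-way interaction, assigns symbols to $t$ of the columns. A row *covers* a tuple if it agrees with it.

Let $1\le t<k$ and $d\ge1$. Following Colbourn and McClary [2], an array is *$(d,t)$-detecting* if, for every $t$-tuple $T$ and every set of at most $d$ other $t$-tuples, some row covers $T$ and none of the others. Such arrays exist only if $d<\min v_i$, and then "at most $d$" and "exactly $d$" give the same notion. Let $D_t(v_1,\dots,v_k)$ be the minimum number of rows, with $d$ suppressed. Put $D_0=d+1$.

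### Previous results

For $v_1\le\dots\le v_k$, Shi, Tang and Yin [10, Theorem 3.2] proved
$$D_t(v_1,\dots,v_k)\ \ge\ (d+1)\,v_{k-t+1}\cdots v_k. \tag{1}$$
Their main existence theorem [10, Theorem 5.7] gives equality for $k=t+1$ and all $d<v_1$. For $k\ge t+2$ they obtained small examples, and product constructions that require the levels to factor suitably.

When all levels equal $v$, equality in (1) is equivalent to the existence of a super-simple orthogonal array [9, 12]. It follows for all $d<v$ from an index-one orthogonal array of strength $t+1$ with $k+1$ columns [9]. Such arrays exist for all large $v$, for instance by [6], so the case of equal large levels is known. For five equal-level factors see also [9, 11].

Other work treats main effects with many factors [3] and the weaker notion of mixed-level locating arrays [8]. To my knowledge, $k=t+1$ has remained the only case in which (1) was known to be attained for general mixed levels.

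### New results

**Theorem A.** *For every $k$ there is $v_0=v_0(k)$ with the following property. Let $1\le t<k$, $d\ge1$ and $v_1\le\dots\le v_k$, with $v_{k-t+1}\ge v_0$. A $(d,t)$-detecting array of type $(v_1,\dots,v_k)$ with exactly $(d+1)v_{k-t+1}\cdots v_k$ rows exists if and only if $d<v_1$.*

There are no arithmetic conditions, and the $k-t$ smallest levels need not be large. The threshold does not depend on $d$, so the whole feasible range of $d$ is covered.

**Theorem B.** *If $1\le t<k$, $1\le d<v_1\le\dots\le v_k$ and $v_k\ge v_0(k)^{k^{t-1}}$, then*
$$D_t(v_1,\dots,v_k)=v_k\,D_{t-1}(v_1,\dots,v_{k-1}).$$

For fixed $k$, this excludes only finitely many tuples $(d,t,v_1,\dots,v_k)$. By iteration, all detecting array numbers with at most $k$ factors are determined by finitely many of them. This includes those for which (1) is strict.

The hypothesis on $v_{k-t+1}$ in Theorem A cannot be moved to $v_{k-t+2}$; see the example in Section 2. I do not compute $v_0(k)$, which comes from Keevash's partite decomposition theorem [6]. That theorem does not apply directly, because a complete multipartite hypergraph with unequal parts is not balanced. Sections 4–6 give three constructions that overcome this in three ranges of $d$.

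## 2. Reductions

The following is the extendibility criterion of [10, Theorem 3.9].

**Lemma 1.** *An array is $(d,t)$-detecting if and only if the following holds. For every $t$-tuple $T$ and every set of at most $d$ forbidden pairs (column, symbol), with columns outside $T$, some row covers $T$ and contains no forbidden pair.*

*Proof.* Given forbidden pairs, form one $t$-tuple from each by substituting it for an entry of $T$. A row covering $T$ and none of these tuples contains no forbidden pair.

Conversely, let $T'\ne T$. If $T'$ has the same columns as $T$, no row covers both. Otherwise forbid one entry of $T'$ in a column outside $T$. ∎

Forbidding all symbols of one column shows that $d<\min v_i$ is necessary. For $t=0$ we take Lemma 1 as the definition, which gives $D_0=d+1$.

**Lemma 2.** *Let $1\le t<k$ and let all levels exceed $d$. Then:*

(a) $D_t(v_1,\dots,v_k)\ge v_kD_{t-1}(v_1,\dots,v_{k-1})$;

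(b) $D_t(v_1,\dots,v_k)/v_i$ *is nonincreasing in $v_i$.*

*Proof.* (a) This is the standard derivation argument. By Lemma 1, the rows with a given last symbol form a $(d,t-1)$-detecting array on the other columns.

(b) Copy the rows containing a least frequent symbol of column $i$, and replace that symbol by a new one in the copies. The criterion of Lemma 1 is preserved. The size grows by a factor of at most $(v_i+1)/v_i$. ∎

**Proposition 3.** *Let $d<v_1\le\dots\le v_k$ and $1\le r\le t<k$. If $v_{k-r+1}\ge(d+1)v_1\cdots v_{k-r}$, then*
$$D_t(v_1,\dots,v_k)=v_{k-r+1}\cdots v_k\,D_{t-r}(v_1,\dots,v_{k-r}).$$

*Proof.* By Lemma 2, it suffices to prove the upper bound when the last $r$ levels all equal $w=v_{k-r+1}$. Let $A$ be a smallest $(d,t-r)$-detecting array with rows in $\Gamma=\prod_{i\le k-r}\mathbb Z_{v_i}$. Choose $\sigma:\mathbb Z_w\to\Gamma$ taking every value at least $d+1$ times. Take the rows
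$$\big(a+\sigma(x_1+\dots+x_r),\,x_1,\dots,x_r\big),\qquad a\in A,\ x\in\mathbb Z_w^r.$$
We check Lemma 1. If $T$ involves all of the last $r$ columns, use the corresponding translate of $A$. Otherwise $T$ omits some $x_b$. Choose all other entries to agree with $T$ and avoid the forbidden pairs. At least $d+1$ values of $x_b$ complete these entries to a row, and one of them is not forbidden. ∎

**Example.** For $d=t=1$ and $a\ge2$ binary factors, Lemma 1 describes covering arrays of strength two. Their minimum size is $N(a)=\min\{N:\binom{N-1}{\lceil N/2\rceil}\ge a\}$ [5, 7]. So for $d=1$ and $t\ge2$, with $a$ binary factors and $t-1$ factors having $w\ge2^{a+1}$ levels, the minimum size is exactly $N(a)w^{t-1}$. For $a\ge4$ this exceeds the bound $4w^{t-1}$ in (1).

Put $\lambda=d+1$. A *sunflower* for a tuple $T$ is a set of $\lambda$ rows that cover $T$ and differ pairwise in every column outside $T$. In a *sunflower array*, every $t$-tuple has a sunflower. Such an array is $(d,t)$-detecting, since a forbidden pair lies in at most one row of a sunflower.

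**Theorem 4.** *Let $1\le t<k$ and let $v$ be sufficiently large in terms of $k$. If*
$$2\le\lambda\le v_1\le\dots\le v_{k-t+1}=\dots=v_k=v,$$
*then there is a sunflower array of type $(v_1,\dots,v_k)$ with $\lambda v^t$ rows.*

*Proof of Theorems A and B from Theorem 4.* Theorem A follows from Theorem 4 and Lemma 2.

For Theorem B, Lemma 2(a) gives the chain
$$D_t(v_1,\dots,v_k)\ge v_kD_{t-1}(v_1,\dots,v_{k-1})\ge\dots\ge(d+1)v_{k-t+1}\cdots v_k.$$
Its first inequality is an equality if Theorem A applies, or if Proposition 3 applies for some $r$. Otherwise $v_{k-t+1}<v_0$, and
$$v_{j+1}<(d+1)v_1\cdots v_j\le v_j^{\,k}\qquad(k-t<j<k).$$
This gives $v_k<v_0^{k^{t-1}}$, contrary to the hypothesis. ∎

The rest of the paper proves Theorem 4.

## 3. Decomposition tools

Given parts $V_1,\dots,V_q$, write $V_I=\prod_{i\in I}V_i$, and write $x_I$ for the restriction of $x$ to $I$. We abbreviate $I\cup\{j\}$ to $I+j$, and $I\setminus\{j\}$ to $I-j$. A *marginal* of a function on a box is obtained by summing out some coordinates.

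A *line* in a box is obtained by fixing all coordinates but one. A family of $r$-tuples is *$D$-sparse* if it has at most $D$ members on each line. A function $g$ is *$D$-sparse* if the sum of $|g|$ on each line is at most $D$.

Let $H$ be an $r$-uniform hypergraph on $[q]$. An *$H$-blowup* $G$ consists of sets $G_E\subseteq V_E$ for $E\in H$, with densities $\rho_E=|G_E|/|V_E|$.

* A *decomposition* of $G$ is a set of rows whose projection to each $E\in H$ is a bijection onto $G_E$.
* $G$ is *balanced* if, for each $L$ and each $e\in V_L$, the number of members of $G_E$ extending $e$ is the same for all edges $E\supseteq L$.
* $G$ is *$(c,b)$-typical* if the following holds for any $b'\le b$ distinct $(r-1)$-tuples $e_j\in V_{L_j}$ and any $i$ with all $L_j+i\in H$. The number of $y\in V_i$ that extend every $e_j$ to a member of $G$ is $(1\pm b'c)|V_i|\prod_j\rho_{L_j+i}$.

**Theorem 5** (Keevash [6, Theorem 1.7]). *For every $H$ and $\alpha>0$ there are $c>0$, $b$ and $n_0$ such that the following holds for $n\ge n_0$. Every balanced $(c,b)$-typical $H$-blowup with $\alpha n\le|V_i|\le n$ and all densities at least $\alpha$ has a decomposition.*

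This is the constant-density case of the cited theorem. There the parts must have size at least $2^{-50q^3}n$. For smaller $\alpha$, apply it to the disjoint union of sufficiently many copies of $H$ and of $G$.

When $H$ is complete, we call $G$ an *$r$-graph on the parts*. In that case it suffices to check balance for $|L|=r-1$. Indeed, summation then gives equal counts for edges differing in one element, and any two edges containing $L$ are joined by a chain of such edges containing $L$.

### Prescribing line sums

Let $W=W_1\times\dots\times W_r$ with $\alpha n\le|W_i|\le n$. Call a pair of disjoint sets $P,Q\subseteq W$ *$\alpha$-rich* if the following holds. Take at most $2^r$ distinct lines in a common direction $i$, and assign $P$ or $Q$ to each. Then for at least $\alpha n$ values $y\in W_i$, the point of each line with $i$th coordinate $y$ lies in the assigned set.

**Lemma 6.** *Given $r$ and $\alpha$, there are $C$ and $\varepsilon_0>0$ such that the following holds for each $0<\varepsilon\le\varepsilon_0$ and all large $n$. Let $(P,Q)$ be $\alpha$-rich. Let $f:W\to\mathbb Z$ have line sums within $\varepsilon n$ of those of $1_P$. Then some $P'\subseteq P\cup Q$ has exactly the line sums of $f$, and $P\triangle P'$ is $C\varepsilon n$-sparse.*

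The proof uses the octahedra of integral design theory [4] and a random greedy argument of the kind used in [6]. It also uses the Beck–Fiala theorem [1]: if each point lies in at most $\Delta$ sets of a finite set system, then the values of any real function can be rounded up or down so that its sum on each set changes by at most $\Delta$.

*Proof.* Implied constants depend only on $r$ and $\alpha$. Identify $W_i$ with $[|W_i|]$ and put $g=f-1_P$.

*Step 1: some $O(\varepsilon n)$-sparse integer function $g_1$ has the line sums of $g$.*

Let $E_i$ be averaging in direction $i$, and put $u=g-\prod_i(1-E_i)g$. Then $u$ has the line sums of $g$, and $|u|\le2^r\varepsilon/\alpha$.

Every point lies in $O(\log^rn)$ products of dyadic intervals, and every product of intervals is a disjoint union of $O(\log^rn)$ of these. By Beck–Fiala, we can round the positive and negative parts of $u$ with error $O(\log^{2r}n)$ on every product of intervals. The difference $u_1$ of the two roundings is $O(\varepsilon n)$-sparse. Put $h=g-u_1$.

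For $L\subsetneq[r]$ and $a\in\prod_{i\in L}[|W_i|-1]$, let $h\langle L,a\rangle$ be the sum of $h$ over $\{x:x_i\le a_i\text{ for all }i\in L\}$. This region is a union of parallel lines, so $h\langle L,a\rangle=O(\log^{2r}n)$. If all these sums vanish, then taking differences shows that all line sums vanish. Define
$$\psi_{L,a}(x)=\prod_{i\in L}\big(1[x_i=a_i]-1[x_i=a_i+1]\big)\prod_{i\notin L}1\Big[x_i\equiv\sum_{j\in L}a_j \pmod{|W_i|}\Big].$$
Each $\psi_{L,a}\langle L',a'\rangle$ is $0$ or $1$. It is $0$ unless $L'\supseteq L$ and $a'_L=a$, and it is $1$ at $(L,a)$.

Take the sets $L$ in order of increasing size, and subtract $\sum_ah\langle L,a\rangle\psi_{L,a}$ from the current $h$. This kills the sums indexed by $L$, preserves those already killed, and at most doubles the largest absolute sum.

For fixed $L$, a line meets the supports of only $O(1)$ functions $\psi_{L,a}$. Indeed, each fixed coordinate in $L$ leaves at most two choices for the corresponding $a_i$. If the direction of the line lies in $L$, the congruence in a coordinate outside $L$ leaves $O(1)$ choices for the remaining $a_i$.

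Hence the total subtracted is $O(\log^{2r}n)$-sparse. Adding it to $u_1$ gives $g_1$.

*Step 2: moving the support into $P\cup Q$.*

Write $g_1$ as a sum of terms $\pm1_x$, with $|g_1(x)|$ terms at $x$. If $y_i\ne x_i$ for all $i$, the function
$$O_{x,y}(z)=\prod_i\big(1[z_i=x_i]-1[z_i=y_i]\big)$$
has zero line sums. So we may replace $\pm1_x$ by $\pm(1_x-O_{x,y})$. This function takes values $\pm1$ on the *corners*, meaning the points of $\prod_i\{x_i,y_i\}$ other than $x$, and is zero elsewhere.

Call $y$ *admissible* if the positive corners lie in $Q$ and the negative corners lie in $P$. Choose $y_1,\dots,y_r$ in turn. The choice of $y_i$ determines corners on $2^{i-1}$ distinct parallel lines, so richness gives at least $(\alpha n-1)^r$ admissible points $y$.

Process the terms in a fixed order. For each, choose $y$ uniformly among the admissible points none of whose corners has been used. Stop if some line contains more than $C\varepsilon n$ used corners. Before stopping, used corners exclude at most $2^rC\varepsilon n^r$ points $y$. So at least $(\alpha n)^r/2$ choices remain, if $\varepsilon_0$ is small in terms of $C$.

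Fix a line $\ell$. There are $O(\varepsilon n^{r-j})$ terms whose point $x$ agrees with exactly $j$ of the $r-1$ fixed coordinates of $\ell$. Whatever the history, such a term puts a corner on $\ell$ with probability at most $2\alpha^{-r}n^{j-r+1}$, and it puts at most two there. These probability bounds sum to $O(\varepsilon n)$, independently of $C$.

For large $C$, stochastic domination, Chernoff's inequality and a union bound over lines show that with positive probability the process never stops. Obtain $P'$ by adding all positive corners to $P$ and removing all negative corners. ∎

### Avoiding forbidden tuples

The next lemma is in the spirit of the more general results in [6]. We derive it from Theorem 5.

**Lemma 7.** *Let $1\le m\le s\le q$. There is $\varepsilon>0$ such that the following holds for large $n$. Let $G$ be a balanced $m$-graph on $q$ parts with sizes in $[(1-\varepsilon)n,n]$, whose complement is $\varepsilon n$-sparse. For $m<r\le s$, let $F_r$ be an $\varepsilon n$-sparse family of $r$-tuples. Then $G$ has a decomposition in which no row covers a member of any $F_r$.*

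*Proof.* We use induction on $s-m$, for all $q$ simultaneously. If $m=s$, then $G$ is typical for small $\varepsilon$, and Theorem 5 applies.

Let $m<s$. Let $\varepsilon'<1$ be the constant for $(m+1,s,q+1)$, put $\gamma=\varepsilon'/2$, and take $\varepsilon$ sufficiently small in terms of $\gamma$. Add a new part $[n']$, where $n'=\lceil(1-\gamma)n\rceil$.

Put $G^1=G$, and obtain $G^2,\dots,G^{n'}$ from $G$ by independent uniformly random permutations within each part. Let $\mu(e)$ count the $G^a$ containing the $m$-tuple $e$. Each random $G^a$ omits $e$ with probability at most $2\varepsilon$. By Chernoff's inequality we may assume $n'-3\varepsilon n\le\mu(e)\le n'$ for all $e$.

Every $G^a$ is balanced, so $\mu$ has a well-defined marginal $\mu_L$ on $V_L$ whenever $|L|\le m$. For a set $J$ of $m+1$ old parts, fix $o\in V_J$ and define on $V_J$
$$f(x)=\sum_{L\subsetneq J}(-1)^{m-|L|}\,\mu_L(x_L)\,1[x_{J\setminus L}=o_{J\setminus L}].$$
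On summing in direction $j$, the terms for $L$ and $L+j$ cancel, leaving $\mu_{J-j}$. So $f$ is an integer function whose line sums are the values of $\mu$.

Place each point of $V_J\setminus F_{m+1}$ independently in $P$ with probability $1-\gamma$, and otherwise in $Q$. With high probability $(P,Q)$ is $\alpha$-rich for some $\alpha=\alpha(\gamma,m)$, and the line sums of $1_P$ are within $O(\varepsilon n)$ of those of $f$. Lemma 6 gives $G'_J\subseteq V_J\setminus F_{m+1}$ with line sums exactly $\mu$.

Let $G'$ consist of all the sets $G'_J$ and all tuples $(a,e)$ with $e\in G^a$. An old $m$-tuple $e$ has $\mu(e)$ extensions into every other part, including the new one. Balance at $m$-tuples containing $a$ follows from balance of $G^a$. So $G'$ is a balanced $(m+1)$-graph, and its complement is $\varepsilon'n$-sparse.

By induction, $G'$ has a decomposition avoiding $F_{m+2},\dots,F_s$. It also avoids $F_{m+1}$, since $G'$ does. Its rows with new entry $1$ give the required decomposition of $G$. ∎

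An $\mathrm{OA}(s,q,n)$ is a subset of $[n]^q$ covering every $s$-tuple exactly once.

**Corollary 8.** *Let $1\le s\le q$. There is $\varepsilon>0$ such that the following holds for large $n$. Any set of rows in $[n]^q$ that covers each $s$-tuple at most once, and each $(s-1)$-tuple at most $\varepsilon n$ times, extends to an $\mathrm{OA}(s,q,n)$. In particular, an $\mathrm{OA}(s,q,n)$ exists for all large $n$.*

*Proof.* The uncovered $s$-tuples form a balanced $s$-graph. Apply Lemma 7 with $m=s$. ∎

From now on we use the notation of Theorem 4 and put $s=t+1$.

## 4. The range where $\lambda$ is close to $v$

**Proposition 9.** *There is $\eta=\eta(k)>0$ such that Theorem 4 holds when $\lambda\ge(1-\eta)v$.*

*Proof.* Add a column $0$ with $v_0'=\lambda$ levels, and put $v_i'=v_i$ for $i\ge1$ and $V_i=[v_i']$. For a set of columns $K=\{i_1<\dots<i_m\}$, put
$$Z_K=[v'_{i_1}]\times\dots\times[v'_{i_m}]\subseteq[v]^m.$$
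We regard $Z_K$ as a set of row indices. It has the same size as $V_K$.

A *face* of $[v]^s$ is obtained by fixing some coordinates, possibly none, to values greater than $\lambda$. We identify a face having $m$ free coordinates with $[v]^m$, keeping the order of the coordinates. Its *core* is $[\lambda]^m$, and its *boundary* is the rest. The boundary is the union of $m(v-\lambda)$ faces of dimension $m-1$, called its *facets*. The cores of all faces partition $[v]^s$.

We construct $\phi:[v]^s\to V_0\times\dots\times V_k$ such that, for every $m$, every $m$-dimensional face and every $m$-set $K$, the map $z\mapsto\phi(z)_K$ has two properties:

(a) it is a bijection from the subset $Z_K$ of the face onto $V_K$;

(b) it is injective on the boundary of the face.

We fill the cores in order of increasing dimension. We maintain (a) for faces whose core is filled, and (b) for all faces wherever $\phi$ is defined. These invariants imply:

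(c) For a face of dimension $r\ge1$, each $(r-1)$-tuple is covered by at most $2r(v-\lambda)\le2s\eta v$ of the rows already assigned to its boundary.

Indeed, in each facet the tuple occurs at most once on the core, by (a), and at most once on the boundary, by (b).

*Forbidden tuples.* Let $\Phi$ be the next face, of dimension $m$. Its core meets the boundary of another face only if that face properly contains $\Phi$, and there are at most $2^s$ such faces. For $m<r\le s$, let $F_r$ consist of the $r$-tuples covered by rows already assigned to boundaries of $r$-dimensional faces containing $\Phi$. By (c), $F_r$ is $2^{s+1}s\eta v$-sparse.

If $m=0$, choose a single row avoiding all the $F_r$, one entry at a time. Only $O_k(\eta v)$ symbols are excluded at each step, so this is possible.

*Balance.* Suppose $m\ge1$. Working in $\Phi$, define for each $m$-set $K$
$$G_K=V_K\setminus\{\phi(z)_K:z\in Z_K\setminus[\lambda]^m\}.$$
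By (b), $|G_K|=\lambda^m$. By (c), the complement of $G$ is $2s\eta v$-sparse. If $|L|=m-1$, $e\in V_L$ and $j\notin L$, then by (b) the number of extensions of $e$ in $G_{L+j}$ is
$$v'_j-\big|\{z\in Z_{L+j}\setminus[\lambda]^m:\phi(z)_L=e\}\big|. \tag{2}$$

The side lengths of $Z_{L+j}$ are the numbers $v'_i$ for $i\in L$, together with $u=v'_j$, in sorted order. Increasing $u$ to $u+1$ lengthens the last side of length $u$. The added slab has that coordinate fixed to $u+1>\lambda$, so it is exactly the set $Z_L$ of a facet. By (a), it contains exactly one $z$ with $\phi(z)_L=e$.

Thus both terms of (2) increase by one. Hence (2) is independent of $j$, and $G$ is balanced.

*Filling the core.* For small $\eta$, Lemma 7 with $n=v$ decomposes $G$ into $\lambda^m$ rows avoiding all the $F_r$. Assign these rows bijectively to the core of $\Phi$. Then (a) holds for $\Phi$. The new rows have distinct projections on every set of at least $m$ columns, and they avoid the $F_r$, so (b) is preserved. This completes the construction of $\phi$.

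*The array.* Take the $\lambda v^t$ rows $\phi(z)$ with $z\in[\lambda]\times[v]^t$, and delete column $0$. Let $T$ be a $t$-tuple on $I\subseteq[k]$. By (a) for the whole cube, exactly $\lambda$ points
$$z\in Z_{I+0}\subseteq[\lambda]\times[v]^t$$
satisfy $\phi(z)_I=T$. For $j\in[k]\setminus I$ we have $Z_{I+0}\subseteq Z_{I+j}$, so by (a) these rows differ pairwise in column $j$. They form a sunflower for $T$. ∎

## 5. The intermediate range

**Proposition 10.** *For each fixed $\eta>0$, Theorem 4 holds when $\eta v\le\lambda\le(1-\eta)v$ and $v$ is large in terms of $k$ and $\eta$.*

*Proof.* We build one object that serves all choices of the levels. Put
$$\Delta=[v]\setminus[\lambda],\qquad \Omega=\{(a,a):a\in[\lambda]\}\cup(\Delta\times[\lambda]).$$
We seek a set of rows $((x_i,y_i))_{i\le k}\in\Omega^k$ with two properties.

(U1) For every $t$-set $I$ and $j\notin I$, the pair $(x_I,y_j)$ takes each value in $[v]^I\times[\lambda]$ exactly once.

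(U2) For every $s$-set $J$, the tuples $x_J$ are distinct.

Suppose we have such a set. It has $\lambda v^t$ rows. In column $i$ write $x_i$ if $x_i\le v_i$, and $y_i$ otherwise. A $t$-tuple $T$ on $I$ is then covered by the $\lambda$ rows with $x_I=T$. For $j\notin I$, these rows have distinct $y_j$ and distinct $x_j$. The entry written is always either $y_j\le\lambda$ or $x_j>\lambda$, so the entries are distinct. We therefore have a sunflower array.

*Step 1: a signed solution of (U1).*

Let $\pi$ be the probability distribution on $\Omega$ with mass $1/v$ at each $(a,a)$ and mass $1/(v\lambda)$ at each other point. Both coordinates are uniform under $\pi$. So the real weighting $f^*=\lambda v^t\pi^{\otimes k}$ satisfies (U1).

Consider the following $\lambda+\lambda|\Delta|=|\Omega|$ functions on $\Omega$:
$$1[x\le a]\quad(a\in[v]),\qquad 1[y\le b]\quad(1\le b<\lambda),\qquad 1[(x,y)=(a,b)]\quad(\lambda<a<v,\ 1\le b<\lambda).$$
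Their integer span contains all $1[x=a]$ and $1[y=b]$, and hence all point indicators. So they form a $\mathbb Z$-basis, and their $k$-fold tensor products $\beta$ form a $\mathbb Z$-basis of the integer functions on $\Omega^k$. We may therefore define $f:\Omega^k\to\mathbb Z$ by
$$\langle f,\beta\rangle=\lfloor\langle f^*,\beta\rangle\rfloor\quad\text{for all such }\beta.$$

The indicator of $\{x_i\le a_i\text{ for }i\in I,\ y_j\le b\}$ is one of these $\beta$, since $1[x\le v]=1[y\le\lambda]=1$. Its $f^*$-weight is the integer $b\prod_{i\in I} a_i$, so its $f$-weight is the same. Taking differences shows that $f$ satisfies (U1), with rows counted by their signed weights.

*Step 2: classes of rows.*

The *class* of a row is $S=\{i:x_i\in\Delta\}$. The rows of class $S$ form the product of parts $X_i=\Delta$ for $i\in S$ and $Y_i=[\lambda]$ for $i\in[k]$.

For an $s$-set $J$ and $M\subseteq J$, let $(J,M)$ denote the set of parts $\{X_i:i\in M\}\cup\{Y_i:i\in J\setminus M\}$. Their product is
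$$W_{J,M}=\Delta^M\times[\lambda]^{J\setminus M}.$$
For fixed $J$, these boxes partition $[v]^J$. Given $(J,M)$, put
$$\mathcal S_0=\{S:S\cap J=M\},\qquad \mathcal S_j=\{S:S\cap J=M+j\}\quad(j\in J\setminus M).$$

Let $H_S$ be the $s$-uniform hypergraph whose edges are those $(J,M)$ for which $S$ lies in $\mathcal S_0$ or in some $\mathcal S_j$. For such an edge, let $f_{S,J,M}$ be the marginal on $W_{J,M}$ of the restriction of $f$ to class $S$. Property (U1) for $f$ says
$$\sum_{S\in\mathcal S_0\cup\mathcal S_j}f_{S,J,M}=1\qquad(j\in J\setminus M). \tag{3}$$

Put $p=1-\lambda/v$. The corresponding marginal of $f^*$ is the constant
$$\rho_{S,J,M}=\frac{\lambda v^t\,p^{|S|}(1-p)^{k-|S|}}{|W_{J,M}|}\ \ge\ \eta^{k+1}.$$
These constants sum to $1-p$ over $\mathcal S_0$, and to $p$ over each $\mathcal S_j$.

A line sum of $f_{S,J,M}$ is the inner product of $f$ with a tensor product of functions of the forms
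$$1[x\le\lambda],\qquad 1[x>\lambda],\qquad 1[x=a],\qquad 1[x>\lambda,\,y=b]=1[y=b]-1[x=b].$$
Each of these is a signed sum of at most four basis functions. So the line sums of $f_{S,J,M}$ are within $4^k$ of those of $\rho_{S,J,M}$.

*Step 3: replacing the marginals by sets.*

Treat all points of all boxes $W_{J,M}$ independently. Place a point in one of the sets $G_{S,J,M}$, $S\in\mathcal S_0$, with probabilities $\rho_{S,J,M}$, or in a remainder $R$ with probability $p$. If it lands in $R$, then for each $j\in J\setminus M$ also place it in one of the sets $G_{S,J,M}$, $S\in\mathcal S_j$, with probabilities $\rho_{S,J,M}/p$. This ensures:

(P) The sets indexed by $\mathcal S_0$ are disjoint, and for each $j\in J\setminus M$ the sets indexed by $\mathcal S_0\cup\mathcal S_j$ partition $W_{J,M}$.

For fixed $S$, the sets $G_{S,J,M}$ form an $H_S$-blowup $G_S$ whose tuples are present independently. By Chernoff's inequality we may assume the following.

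* Each $G_S$ is $(o(1),b)$-typical, for the constant $b$ required by Theorem 5.
* Each $G_{S,J,M}$ has line sums within $o(v)$ of those of $f_{S,J,M}$.
* For some constant $\alpha>0$, each set indexed by $\mathcal S_0$ forms an $\alpha$-rich pair with $R$, and any two sets indexed by the same $\mathcal S_j$ form an $\alpha$-rich pair.

These properties survive changes to $o(v)$ points on each line, with a slightly smaller $\alpha$. Lemma 6 corrects line-sum errors of size $o(v)$ by such changes. So we may apply it any bounded number of times.

In each box, first correct the sets indexed by $\mathcal S_0$, one at a time, by exchanging points with $R$. Update each partition of $R$ by deleting departing points and assigning arriving points arbitrarily.

Next, for each $j$, fix one set indexed by $\mathcal S_j$, and correct the others by exchanging points with it. By (3), the fixed set then has the right line sums too. Property (P) still holds.

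Now $G_{S,J,M}$ and $f_{S,J,M}$ have the same marginal on every proper subset of the edge $(J,M)$. For fixed $S$, these are all marginals of one function, so $G_S$ is balanced. Theorem 5 decomposes $G_S$ into rows of class $S$.

Take the union of these decompositions over all $S$. A row has $x_J\in W_{J,M}$ exactly when its class lies in $\mathcal S_0$. It has $(x_{J-j},y_j)\in W_{J,M}$ exactly when its class lies in $\mathcal S_0\cup\mathcal S_j$. In both cases this tuple is its projection to the edge $(J,M)$. Thus (P) gives (U2) and (U1). ∎

## 6. The range where $\lambda$ is small

**Proposition 11.** *There is $\eta=\eta(k)>0$ such that Theorem 4 holds when $\lambda\le\eta v$.*

*Proof. Reducing levels.* Suppose column $i$ of a sunflower array has $w+1$ symbols, where $w\ge2^k\lambda$. Fix a sunflower for every $t$-tuple not involving $i$, and join two rows if they lie in a common fixed sunflower. This graph has maximum degree less than $2^k\lambda$, and column $i$ is a proper colouring of it.

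Recolour the rows having symbol $w+1$ greedily from $[w]$. The fixed sunflowers survive. So do the sunflowers of tuples using a symbol of $[w]$ in column $i$, since their rows are unchanged.

Call column $i$ *small* if $v_i<2^k\lambda$, and *big* otherwise. By the preceding argument, we may assume that every big column has $v$ levels. Let $B$ be the set of big columns. For $\eta\le2^{-k}$ we have $|B|\ge t$.

*The gadget.* By Corollary 8, choose $n_1=n_1(k)$ such that an $\mathrm{OA}(r,q,n)$ exists whenever $1\le r\le q\le k+1$ and $n\ge n_1$. Put $g=\max(\lambda,n_1)$, so that $g\le\eta v$ for large $v$.

Take an $\mathrm{OA}(s,k+1,g)$ on columns $0,\dots,k$, and keep the rows whose entry in column $0$ is at most $\lambda$. If $g>\lambda$, overwrite every small column with column $0$. Call the result the *gadget*. Its small columns have entries in $[\lambda]$. Each $t$-tuple over $[g]$ on big columns lies in exactly $\lambda$ of its rows, and these differ pairwise in every other column.

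*Planting copies.* Put $n=\lfloor v/g\rfloor$. Partition $[v]$ into $n$ blocks with sizes between $g$ and $2g$. Write each block as the union of two $g$-subsets, its *halves*, which may overlap.

For each small column $i$, choose a family $\Sigma_i$ of injections $[\lambda]\to[v_i]$:

* if $g=\lambda$, take at most $2^k$ injections whose images cover $[v_i]$;
* if $g>\lambda$, take all injections, noting that $v_i<2^kn_1$.

A *label* is a pair $(h,\sigma)$ with $h\in\{1,2\}^B$ and $\sigma\in\prod_i\Sigma_i$. The number of labels is at most a constant $M=M(k)$. Take $\eta$ small enough that $n>\max(M,kn_1)$.

Let $O$ be an $\mathrm{OA}(t,|B|+1,n)$. Its columns indexed by $B$ name blocks, and we identify the labels with distinct symbols of its last column. For each row of $O$ ending in a label $(h,\sigma)$, plant a copy of the gadget. In big column $i$, map $[g]$ bijectively to half $h_i$ of the named block. In small column $i$, apply $\sigma_i$. Leave column $0$ unchanged.

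Distinct copies share no $t$-tuple on $B$, and a $(t-1)$-tuple on $B$ occurs in at most $M$ copies. So on the columns $B+0$, the planted rows cover each $s$-tuple at most once and each $t$-tuple at most $Mg\le M\eta v$ times.

For small $\eta$, Corollary 8 extends them to an $\mathrm{OA}(s,|B|+1,v)$ on $B+0$. Keep its $\lambda v^t$ rows whose entry in column $0$ is at most $\lambda$. Planted rows retain their small entries. In every other row, set all small entries equal to the entry in column $0$.

*Verification.* Let $T$ be a $t$-tuple on $I\subseteq[k]$.

Suppose first that $I\subseteq B$. Exactly $\lambda$ rows cover $T$, and they differ pairwise in column $0$ and in the other big columns. Either all of them lie in one planted copy, or none is planted. In both cases they also differ pairwise in the small columns.

Now suppose that $I$ contains a small column. Let $T_B$ be the restriction of $T$ to $I\cap B$, which has at most $t-1$ columns. Choose $h$ so that the entries of $T_B$ lie in the corresponding halves of their blocks. For every $\sigma$, some copy with label $(h,\sigma)$ then covers $T_B$.

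If $g=\lambda$, choose $\sigma$ whose images contain the small entries of $T$. The copy is an $\mathrm{OA}(s,k+1,\lambda)$ on symbol sets containing the entries of $T$, so it contains a sunflower for $T$.

If $g>\lambda$, choose for each $c\in[\lambda]$ a vector $\sigma^c$ with
$$\sigma^c_i(c)=T_i\quad\text{for small }i\in I,\qquad \sigma^c_i(c)=c\quad\text{for small }i\notin I.$$
These vectors are distinct, because $I$ contains a small column and the maps are injective. We can choose copies with labels $(h,\sigma^c)$ that cover $T_B$ and use pairwise different blocks in every column of $B\setminus I$:

* If $|I\cap B|=t-1$, this is automatic, as distinct rows of $O$ agree in at most $t-1$ columns.
* If $|I\cap B|\le t-2$, choose the copies successively. Among the rows of $O$ with the required label and the blocks of $T_B$, any given block in another column occurs in a fraction $1/n$. At most $k\lambda<n$ pairs (column, block) are excluded, so a choice remains.

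From the $c$th copy take a row covering $T_B$ with entry $c$ in column $0$. Its small entries are $\sigma_i^c(c)$. These $\lambda$ rows form a sunflower for $T$.

Deleting column $0$ gives the required array. ∎

*Proof of Theorem 4.* Choose $\eta$ small enough for Propositions 9 and 11, and apply Proposition 10 with this $\eta$. The three ranges cover every $\lambda\le v$, and all thresholds depend only on $k$. ∎

## References

1. J. Beck and T. Fiala, "Integer-making" theorems, *Discrete Appl. Math.* 3 (1981), 1–8.
2. C. J. Colbourn and D. W. McClary, Locating and detecting arrays for interaction faults, *J. Comb. Optim.* 15 (2008), 17–48.
3. C. J. Colbourn and V. R. Syrotiuk, Detecting arrays for effects of single factors, in *European Congress of Mathematics*, EMS Press, 2023, doi:10.4171/8ECM/19.
4. J. E. Graver and W. B. Jurkat, The module structure of integral designs, *J. Combin. Theory Ser. A* 15 (1973), 75–90.
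5. G. O. H. Katona, Two applications (for search theory and truth functions) of Sperner type theorems, *Period. Math. Hungar.* 3 (1973), 19–26.
6. P. Keevash, The existence of designs II, arXiv:1802.05900. Theorem 1.7 is restated in Section 2 of P. Keevash, Coloured and directed designs, arXiv:1807.05770.
7. D. J. Kleitman and J. Spencer, Families of $k$-independent sets, *Discrete Math.* 6 (1973), 255–262.
8. C. Shi, H. Jin and T. Tsuchiya, Locating arrays with mixed alphabet sizes, arXiv:2001.11712.
9. C. Shi, Y. Tang and J. Yin, The equivalence between optimal detecting arrays and super-simple OAs, *Des. Codes Cryptogr.* 62 (2012), 131–142.
10. C. Shi, Y. Tang and J. Yin, Optimum mixed level detecting arrays, *Ann. Statist.* 42 (2014), 1546–1563.
11. C. Shi and J. Yin, Existence of super-simple $\mathrm{OA}_\lambda(3,5,v)$'s, *Des. Codes Cryptogr.* 72 (2014), 369–380.
12. Y. Tang and J. Yin, Detecting arrays and their optimality, *Acta Math. Sin. (Engl. Ser.)* 27 (2011), 2309–2318.
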